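\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Limits of irreducible representations of knot groups]{On the semisimple representations of knot groups which are limits of irreducible representations}
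\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every knot whose Alexander polynomial has no multiple root, and for every $n$, we determine all diagonal representations of the knot group into $\SL(n,\C)$ which are limits of irreducible representations. The eigenvalues may have arbitrary multiplicities, and the answer is the condition of Le Bruyn and Procesi for a quiver to have a simple representation. More generally, we give a necessary and sufficient condition for direct sums of nondegenerate irreducible representations, in terms of twisted Alexander polynomials. Zeros of any order are allowed, except at repeated one-dimensional summands. For a hyperbolic knot, this decides which sums of symmetric powers of the holonomy are limits of irreducible representations.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide when a reducible representation of a knot group into $\SL(n,\C)$ is a limit of irreducible representations. Let $K$ be a knot in an integer homology sphere, with exterior $X$, group $\Gamma$, abelianization $h\colon\Gamma\to\Z$ and Alexander polynomial $\Delta_K$. A diagonal matrix $D=D(\lambda_1,\ldots,\lambda_n)$ defines the representation $\rho_D=D^h$.

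For $n=2$, the representation $\rho_D$ can be such a limit only if $\lambda_1/\lambda_2$ is a root of $\Delta_K$; this goes back to Burde \cite{Burde} and de Rham \cite{deRham}. The converse was proved for simple roots \cite{FK,HPS} and for certain multiple roots \cite{Herald,HK,BA,Liu}, and it is stated as a conjecture in \cite[\S4]{Heu}. For general $n$, Ben Abdelghani and Heusener \cite{BH} obtained irreducible deformations when the $\lambda_i$ are distinct, the quotients $\lambda_i/\lambda_{i+1}$ are simple roots, and $\lambda_i/\lambda_j$ is not a root for $|i-j|\geq2$. For repeated eigenvalues, the results known to us concern torus knots \cite{AL}, and scalar multiples of $D(\alpha,1,\ldots,1)$ under a hypothesis on the Alexander module \cite{BHJ,BH17}.

Let $\G_D$ be the graph with vertices $1,\ldots,n$ in which $i$ and $j$ are joined when $\Delta_K(\lambda_i/\lambda_j)=0$. Our first result is the following.

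\begin{thm}\label{thm:diag}
Let $D=D(\lambda_1,\ldots,\lambda_n)\in\SL(n,\C)$, $n\geq2$. Suppose that no quotient $\lambda_i/\lambda_j$ in which $\lambda_i$ is a repeated eigenvalue is a multiple root of $\Delta_K$. Then $\rho_D$ is a limit of irreducible representations if and only if:
\begin{enumerate}
\item the graph $\G_D$ is connected;
\item the number of neighbours of each vertex $i$ is at least the multiplicity of $\lambda_i$;
\item $n=2$, or $D$ has at least three different eigenvalues.
\end{enumerate}
\end{thm}

If $\Delta_K$ has no multiple root, the hypothesis holds for every $D$, so the classification is complete in all ranks. Form the quiver with one vertex for each eigenvalue and an arrow from $\lambda$ to $\lambda'$ whenever $\Delta_K(\lambda/\lambda')=0$. By Le Bruyn and Procesi \cite{LP}, conditions (1)--(3) say exactly that the multiplicities form the dimension vector of a simple representation of this quiver. If $D$ is regular, the hypothesis holds for every knot and only (1) remains. The case $n=2$ is the conjecture mentioned above.

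Theorem~\ref{thm:diag} is deduced from a theorem on non-abelian representations, which its proof needs in any case. For a representation $\sigma$ of $\Gamma$, let $\tau_\sigma(t)\in\C(t)$ be Wada's twisted Alexander invariant, and put
\[
\nu(\sigma)=\operatorname{ord}_{t=1}\tau_\sigma\in\Z\cup\{\infty\}.
\]
Every irreducible $\sigma$ satisfies $\nu(\End\sigma)\geq\dim\sigma-2$ (Lemma~\ref{lem:nec}). We call $\sigma$ \emph{nondegenerate} if equality holds. One-dimensional representations are nondegenerate, and so are the symmetric powers of the holonomy of a hyperbolic knot. For a sum $\rho=\rho_1\oplus\cdots\oplus\rho_r$ of irreducible representations we put
\[
n_i=\dim\rho_i,\qquad \nu_{ij}=\nu\big(\Hom(\rho_j,\rho_i)\big)=\nu_{ji},
\]
and we let $\G_\rho$ be the graph on $1,\ldots,r$ in which $i\neq j$ are joined when $\nu_{ij}>0$.

\begin{thm}\label{thm:main}
Let $\rho=\rho_1\oplus\cdots\oplus\rho_r$, $r\geq2$, be a sum of nondegenerate irreducible representations, not necessarily distinct, such that all $\nu_{ij}$ are finite. Suppose that $\nu_{ij}\leq1$ whenever $\rho_i$ is one-dimensional and occurs more than once. Then $\rho$ is a limit of irreducible representations if and only if:
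\begin{enumerate}
\item the graph $\G_\rho$ is connected;
\item $\sum_{j=1}^r\nu_{ij}\geq0$ for every $i$ with $n_i=1$;
\item $\rho$ is not of the form $(\theta\oplus\theta')^{\oplus k}$ with $\theta,\theta'$ one-dimensional and $k\geq2$.
\end{enumerate}
\end{thm}

The case of two summands was studied by Heusener and Porti \cite{HP}. They assume that the summands are \emph{infinitesimally regular}, which means $\dim H^1(\Gamma;\End\rho_i)=n_i$. They prove that a zero of the twisted Alexander polynomial is necessary, and that a simple zero is sufficient when the twisted polynomial of degree $0$ does not vanish there. Theorem~\ref{thm:main} closes this gap for nondegenerate summands. The next theorem closes it under their regularity assumption and a condition on the boundary.

\begin{thm}\label{thm:slope}
Let $\rho=\rho_1\oplus\cdots\oplus\rho_r$, $r\geq2$, be a sum of infinitesimally regular irreducible representations such that $\nu_{ij}$ is finite for $i\neq j$. Suppose that the image of some primitive element of $\pi_1(\partial X)$ has pairwise different eigenvalues. Then $\rho$ is a limit of irreducible representations if and only if $\G_\rho$ is connected.
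\end{thm}

For a hyperbolic knot, let $\varrho_m$ be the $m$-dimensional symmetric power of a lift of the holonomy. Thus $\tau_{\varrho_2}$ is the hyperbolic torsion polynomial of \cite{DFJ}.

\begin{cor}\label{cor:hyp}
Let $K$ be hyperbolic.
\begin{enumerate}
\item A sum $\varrho_{n_1}\oplus\cdots\oplus\varrho_{n_r}$, $r\geq2$, is a limit of irreducible representations if and only if the $n_i$ have the same parity, are not all equal to $2$, and at most half of them are equal to $1$.
\item The representation $(\lambda^h\otimes\varrho_2)\oplus\lambda^{-2h}$ into $\SL(3,\C)$ is a limit of irreducible representations if and only if $\tau_{\varrho_2}(\lambda^3)=0$.
\end{enumerate}
\end{cor}

The method of \cite{HPS,HP,BH} is to show that a certain non-semisimple representation is a smooth point. We do not use such a point. We perturb the local equations until they acquire a normal crossing, and we show by a residue argument that the irreducible solutions survive when the perturbation is removed. Repeated eigenvalues are then handled in two stages: we deform suitable groups of summands into irreducible blocks, and then we deform the sum of the blocks. The case of a multiple root at a repeated eigenvalue is left open (see Subsection~\ref{sec:open}).

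\paragraph{Plan of the article.}
Section~\ref{sec:notations} collects the properties of $\nu$ and derives the necessary conditions. In Section~\ref{sec:local} we put the local equations of the representation variety in a normal form. Theorem~\ref{thm:slope} is proved in Section~\ref{sec:slope}, and Theorems~\ref{thm:main} and~\ref{thm:diag} in Section~\ref{sec:main}. Section~\ref{sec:examples} contains examples, the proof of Corollary~\ref{cor:hyp}, and a proof of the conjecture of \cite{BH} on the number of components.

\section{Notations and background results}\label{sec:notations}

We work with representations into $\GL(n,\C)$. Nothing is lost by this: a representation close to one with determinant $1$ acquires determinant $1$ after multiplication by $t^h$, for some $t$ close to $1$. An irreducible representation counts as a limit of irreducible representations. We denote by $\mu$ and $l$ a meridian and a longitude, with $h(\mu)=1$ and $h(l)=0$.

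\subsection{A presentation of the knot group}\label{sec:pres}

Choose a Heegaard splitting of $X$ into a handlebody of genus $g\geq2$ and a compression body, obtained from $\partial X\times[0,1]$ by attaching $g-1$ one-handles. The fundamental group $F$ of the handlebody is free, with a basis $f_1,\ldots,f_g$ such that $h(f_1)=1$. Standard generators of the Heegaard surface give elements $a_1,b_1,\ldots,a_g,b_g$ which generate $F$, with
\begin{equation}\label{eq:surface}
\prod_{k=1}^g[a_k,b_k]=1\ \text{ in }F,\qquad \Gamma=\langle f_1,\ldots,f_g\mid b_2,\ldots,b_g\rangle .
\end{equation}
Here $[a,b]=aba^{-1}b^{-1}$. The images of $a_1,b_1$ form a basis of $\pi_1(\partial X)$, and $a_1$ may be any prescribed primitive element. The $2$-complex of the presentation is homotopy equivalent to $X$. Hence, for a representation $\sigma$ on a space $U$, the cohomology $H^*(X;\sigma)$ is that of the complex
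\[
U\xrightarrow{\ d^0\ }Z^1(F;U)\cong U^g\xrightarrow{\ d^1\ }U^{g-1},\qquad d^1u=\big(u(b_k)\big)_{k\geq2}.
\]
In degrees $0$ and $1$ it is the cohomology of $\Gamma$, and its Euler characteristic is zero.

\subsection{Twisted Alexander invariants}

Let $d^0_t,d^1_t$ be the differentials for $t^h\otimes\sigma$. The invariant of Wada \cite{Wada} is
\begin{equation}\label{eq:wada}
\tau_\sigma(t)=\frac{\det\big(d^1_t|_{0\oplus U^{g-1}}\big)}{\det\big(t\sigma(f_1)-1\big)}.
\end{equation}
It is the Reidemeister torsion of the complex \cite{Kitano}, and it is well defined up to a factor $ct^k$. The order $\nu$ is additive on direct sums. Milnor duality \cite{Milnor} gives $\nu(\sigma^*)=\nu(\sigma)$; see also \cite[\S2]{HP}. The trivial one-dimensional representation has torsion $\Delta_K(t)/(t-1)$, and $\Delta_K(1)\neq0$. Therefore
\begin{equation}\label{eq:abel}
\nu(\alpha^h)=\operatorname{ord}_{\alpha}\Delta_K\ \text{ for }\alpha\neq1,\qquad \nu(1^h)=-1.
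\end{equation}

\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item Suppose that $H^0(X;\sigma)=0$. Then $\nu(\sigma)\geq\dim H^1(X;\sigma)$, and $\nu(\sigma)=0$ if and only if $H^1(X;\sigma)=0$. If $\nu(\sigma)=\dim H^1(X;\sigma)$, then the cup product with $h$ is an isomorphism $H^1(X;\sigma)\to H^2(X;\sigma)$.
\item Suppose that $\nu(\sigma)$ is finite, and let $\mathbb D$ be a sufficiently small disc centred at $1$. Then every $\sigma'$ close enough to $\sigma$ satisfies
\[
\sum_{t\in\mathbb D}\nu(t^h\otimes\sigma')=\nu(\sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be a complement to the image of the injective map $d^0_1$. Near $t=1$, the torsion is a unit times the determinant of the square matrix $d^1_t|_C$. At $t=1$ this matrix has kernel $H^1$ and cokernel $H^2$. The order of the determinant is at least the corank, with equality exactly when the derivative in $t$ induces an isomorphism from the kernel to the cokernel. This induced map is the Bockstein homomorphism of $U\otimes\C[t]/(t-1)^2$, which is the cup product with $\pm h$.

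(2) Apply Rouch\'e's theorem to the numerator and the denominator of \eqref{eq:wada}.
\end{proof}

We will use two known facts on a representation $\sigma$ into $\SL(n,\C)$, where $\sln$ denotes the adjoint module. First,
\begin{equation}\label{eq:half}
\dim H^1(X;\sln)\geq n-1.
\end{equation}
Second, if equality holds, then the $\SL(n,\C)$-representation variety is smooth at $\sigma$, with tangent space $Z^1(\Gamma;\sln)$. For both see \cite{HM}, or \cite[Lemma~2.3 and Proposition~3.5]{BH}.

\subsection{Necessary conditions}

Part (1) of the next lemma is standard; compare \cite[Theorem~1.3]{HP}.

\begin{lemma}\label{lem:nec}
Let $\rho$ be a limit of irreducible representations of dimension $n\geq2$.
\begin{enumerate}
\item If $\rho=\rho'\oplus\rho''$ with non-zero summands, then $H^1(X;\Hom(\rho',\rho''))\neq0$.
\item $\nu(\theta^{-1}\otimes\rho)\geq0$ for every one-dimensional representation $\theta$.
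\item $\nu(\End\rho)\geq n-2$. If equality holds, then all irreducible representations close to $\rho$ are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fn=\Hom(\rho',\rho'')$, and suppose that $H^1(X;\fn)=0$. For a representation $\sigma$ of $F$ near $\rho$, let $c\in\fn^g$ be formed by the $\fn$-blocks of the matrices $\sigma(f_k)\rho(f_k)^{-1}$. By the implicit function theorem, a conjugation by an element of $1+\fn$ close to $1$ moves $c$ into a fixed complement of the coboundaries. The map $d^1$ is injective on this complement. The $\fn$-blocks of $\sigma(b_2),\ldots,\sigma(b_g)$ vanish when $c=0$, so they are of the form $L(\sigma)c$, with $L$ holomorphic and $L(\rho)=d^1$. If $\sigma$ factors through $\Gamma$, it follows that $c=0$. Thus $\sigma$ is reducible.

(2) We may assume that the order is finite. If $\sigma$ is irreducible and close to $\rho$, then no twist $t^h\otimes\theta^{-1}\otimes\sigma$ has a non-zero invariant vector. The claim follows from the two parts of Lemma~\ref{lem:nu}.

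(3) Again assume that the order is finite, and let $\sigma$ be irreducible and close to $\rho$. We have $\End\sigma=\C\oplus\sln$ and $H^0(X;\sln)=0$. So \eqref{eq:abel}, \eqref{eq:half} and Lemma~\ref{lem:nu}(1) give $\nu(\End\sigma)\geq n-2$. An isomorphism $\sigma\cong t^h\otimes\sigma$ forces $t^n=1$. Hence $\nu(t^h\otimes\End\sigma)\geq0$ for $t\neq1$ near $1$. Lemma~\ref{lem:nu}(2) now gives $\nu(\End\rho)\geq\nu(\End\sigma)\geq n-2$.
\end{proof}

\subsection{Nondegenerate representations}

By \eqref{eq:half} and Lemma~\ref{lem:nu}(1), a nondegenerate representation is infinitesimally regular. By Lemma~\ref{lem:nec}(3), nondegeneracy is an open condition. We will also need to move the eigenvalues of the longitude.

\begin{lemma}\label{lem:long}
Let $\sigma$ be nondegenerate of dimension $n\geq2$, and let $\Xi\subset\C^*$ be countable. There are representations $\sigma'$ arbitrarily close to $\sigma$ such that the eigenvalues $\ell_1,\ldots,\ell_n$ of $\sigma'(l)$ lie outside $\Xi$ and no quotient $\ell_i/\ell_j$, $i\neq j$, is a root of unity.
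\end{lemma}

\begin{proof}
After a twist we may work in $\SL(n,\C)$. Let $R$ be a small neighbourhood of $\sigma$ in the representation variety. It is smooth, it consists of nondegenerate representations, and its tangent spaces are the spaces of cocycles.

Fix a point $\sigma'$ of $R$, and let $\fz\subset\sln$ be the centralizer of $\sigma'(\pi_1\partial X)$. The restriction $H^2(X;\sln)\to H^2(\partial X;\sln)\cong\fz^*$ is onto, because $H^3(X,\partial X;\sln)\cong H_0(X;\sln)=0$. In particular $\dim\fz\leq n-1$. By Lemma~\ref{lem:nu}(1), every class in $H^2(X;\sln)$ is of the form $h\smallsmile u$. Its restriction to $\partial X$ takes the value $\pm\tr(Nu(l))$ on $N\in\fz$. Hence:
\begin{equation}\label{eq:star}
\text{for every non-zero $N\in\fz$ there is a cocycle $u$ with }\tr(Nu(l))\neq0.
\end{equation}
This trace depends only on the cohomology class of $u$.

Consider the pairs formed by a point of $R$ and a complete flag invariant under its restriction to $\pi_1(\partial X)$. They form an analytic set which projects onto $R$. By Sard's theorem, the projection has a holomorphic section near some $\sigma'\in R$. After a conjugation depending holomorphically on the point, we obtain a family through $\sigma'$ in which $\pi_1(\partial X)$ acts by upper triangular matrices. Its tangent cocycles $u$ represent all cohomology classes. For these cocycles, $u(l)$ is upper triangular with diagonal entries $d\log\ell_i(u)$.

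By \eqref{eq:star}, $\fz$ contains no non-zero strictly upper triangular matrix. So the nilpotent parts of $\sigma'(\mu)$ and $\sigma'(l)$ vanish. Since $\dim\fz\leq n-1$, the restriction of $\sigma'$ to $\pi_1(\partial X)$ is a sum of $n$ different one-dimensional representations. Thus $\fz$ consists of polynomials in $\sigma'(\mu)$ and $\sigma'(l)$, and every traceless diagonal matrix is the diagonal part of an upper triangular $N\in\fz$. Now \eqref{eq:star} says that $(\ell_1,\ldots,\ell_n)$ is a submersion into $\{\prod\ell_i=1\}$ at $\sigma'$. The values to be avoided form a countable union of hypersurfaces.
\end{proof}

\section{The local structure of the representation variety}\label{sec:local}

The relation \eqref{eq:surface} makes some of the equations of the representation variety redundant. In Thurston's dimension estimate \cite{Thurston}, a redundancy of this kind is used to count equations. Our strategy is to give it an exact form, equation \eqref{eq:horizontal} below, which is easy to preserve under perturbation.

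\paragraph{Assumption.}
In this section $\rho=\rho_1\oplus\cdots\oplus\rho_r$ acts on $\C^n=U_1\oplus\cdots\oplus U_r$, the $\rho_i$ are irreducible and infinitesimally regular, and $\rho(a_1)$ is diagonal with pairwise different eigenvalues.

\smallskip
The centralizer of $\rho$ is the torus $T=(\C^*)^r$ of matrices which are scalar on each $U_i$. Its Lie algebra $\ft=\C^r$ lies in the space $\fd$ of diagonal matrices. Put $\g=\End\C^n$. For $i\neq j$, the subscript $ij$ denotes the weight space of weight $t_i/t_j$, so that $\g_{ij}=\Hom(U_j,U_i)$. The subscript $0$ denotes weight zero.

A holomorphic germ between $T$-modules is \emph{equivariant} if each homogeneous term of its Taylor series is. Such a germ sends vectors annihilated by $\xi\in\ft$ to vectors annihilated by $\xi$. It also preserves the property of having only non-negative weights for a given one-parameter subgroup.

To a vector $v=(v_{ij})$ in a $T$-module $\bigoplus_{i\neq j}V_{ij}$ we attach the directed graph on $1,\ldots,r$ with an arrow $j\to i$ when $v_{ij}\neq0$. We say that $v$ is \emph{strongly connected} if this graph is.

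\subsection{A normal form}

The first half of the following proof is the local exactness of abstract moment maps, as in Ginzburg, Guillemin and Karshon \cite{GGK}. The second half is Moser's proof of the Darboux theorem.

\begin{lemma}\label{lem:darboux}
Let $S$ be a trivial $T$-module and $Y$ a $T$-module without zero weight. Let $M_\xi(z,x)$ be invariant holomorphic germs on $S\times Y$, depending linearly on $\xi\in\ft$, such that $M_\xi(z,x)=0$ whenever $\xi x=0$. Suppose that the Hessian of $M_\xi(0,\cdot)$ at $0$ is nondegenerate for some $\xi$. Then there are an invariant linear symplectic form $\omega_0$ on $Y$ and an equivariant change of coordinates $(z,x)\mapsto(z,x')$, tangent to the identity, such that
\[
M_\xi=\tfrac12\,\omega_0(x',\xi x')\qquad\text{for all }\xi\in\ft.
\]
\end{lemma}

\begin{proof}
Take linear coordinates $x_k$ on $Y$ on which $\ft$ acts by weights $\alpha_k$. The coefficient $c_I(z)\in\ft^*$ of a monomial $x^I$ in $M$ vanishes on the common kernel of the $\alpha_k$ with $I_k>0$. So $c_I=\sum_{I_k>0}c_{I,k}\,\alpha_k$. We choose the $c_{I,k}$ by a linear rule which depends only on the support of $I$. Then the series
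\[
\vartheta=\sum_{I,k}c_{I,k}(z)\,x^I\,\frac{dx_k}{x_k}
\]
converges to an invariant holomorphic $1$-form with $\vartheta(\xi x)=M_\xi$. Let $d$ be the differential in $x$. By invariance, $dM_\xi=-\iota_{\xi x}\,d\vartheta$. Let $\vartheta_0$ be the linear part of $\vartheta$ at $z=0$. The hypothesis on the Hessian shows that $\omega_0=d\vartheta_0$ is nondegenerate.

Put $\vartheta_t=\vartheta_0+t(\vartheta-\vartheta_0)$, and define a vector field $\mathcal X_t$ along $Y$ by $\iota_{\mathcal X_t}d\vartheta_t=\vartheta_0-\vartheta$. It is invariant, it vanishes on $x=0$, and its derivative vanishes at the origin. Its flow at time $1$ pulls $d\vartheta$ back to $\omega_0$. The pull-back of $M_\xi$ therefore has the same differential as $\frac12\omega_0(x,\xi x)$, and both vanish at $x=0$.
\end{proof}

\subsection{The local equations}

For small $u\in Z^1(F;\g)$, define a representation $\rho_u$ of $F$ and a vector $\beta(u)\in\g^{g-1}$ by
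\[
\rho_u(f_k)=\exp(u(f_k))\,\rho(f_k),\qquad \beta(u)=\big(\log\rho_u(b_k)\big)_{k\geq2}.
\]
The derivative of $\beta$ at $0$ is $d^1$, and $\rho_u$ factors through $\Gamma$ exactly when $\beta(u)=0$. For $s\in\ft$ we have $\rho_{sh}=e^{sh}\rho$.

The map $\Ad_{\rho(a_1)}-1$ is invertible on $\g_{ij}$. Hence $C_{ij}=\{u\in Z^1(F;\g_{ij})\mid u(a_1)=0\}$ is a complement to the coboundaries in weight $ij$. In weight zero choose a complement $C_0$ which contains $\ft h$, and put $C=C_0\oplus\bigoplus C_{ij}$. By the inverse function theorem, the germ of $\Hom(\Gamma,\GL(n,\C))$ at $\rho$ is the product of the germ of the orbit with $C\cap\beta^{-1}(0)$. Write
\[
C\cap\ker d^1=S\oplus V,\qquad V=\bigoplus_{i\neq j}V_{ij},
\]
where $S$ is the part of weight zero. Then $\dim S=n$ and $V_{ij}\cong H^1(X;\g_{ij})$. We identify $\ft$ with $\ft h\subset S$.

\begin{prop}\label{prop:model}
We have $\dim V_{ij}=\dim V_{ji}$. There are an equivariant embedding of germs $u\colon S\times V\to C$ and an equivariant germ $E\colon S\times V\to V^*$ with the following properties.
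\begin{enumerate}
\item The map $u$ identifies $E^{-1}(0)$ with $C\cap\beta^{-1}(0)$.
\item For all $\xi\in\ft$,
\begin{equation}\label{eq:horizontal}
\langle E(z,v),\xi v\rangle=0.
\end{equation}
\item For $s\in\ft$, let $A_{ij}(s)\colon V_{ij}\to (V_{ji})^*$ be the components of the derivative of $E(s,\cdot)$ at $0$. Then $A_{ij}(0)=0$, and $\det A_{ij}(s)$ is a unit times $\tau_{\g_{ij}}(e^{s_i-s_j})$.
\item If $(z,v)$ is small and $v$ is strongly connected, then $\rho_{u(z,v)}$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to cohomology.}
Choose an invariant complement $P_0\oplus P$ to the image of $d^1$ in $\g^{g-1}$, where $P_0$ has weight zero and $P=\bigoplus P_{ij}$. We have $H^0(X;\g)=\ft$ and the Euler characteristic vanishes. So $\dim P_0=n-r$ and $\dim P_{ij}=\dim V_{ij}$.

The implicit function theorem solves the equation $\beta(u)\in P_0\oplus P$ on $C$. The solutions form the graph of an equivariant germ over $S\oplus V$, which we parametrize as $u(z,v)=z+v+O(2)$. Note that $u(s,0)=sh$ for $s\in\ft$. The remaining equations are
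\[
\beta(u(z,v))=\kappa_0(z,v)+\kappa(z,v)=0,\qquad \kappa_0\in P_0,\quad\kappa\in P,
\]
and they have no linear terms.

\emph{Step 2: the relation.}
For small $u\in Z^1(F;\g)$ and $p=(p_k)\in\g^{g-1}$ put
\[
\Pi(u,p)=\prod_{k=2}^g[\rho_u(a_k),\exp p_k].
\]
Let $\theta_1,\ldots,\theta_n$ be the eigenvalues, regarded as holomorphic functions of a matrix near $\rho(a_1)$. For $\xi\in\fd$ define the $T$-invariant function
\[
M_\xi(u,p)=\sum_{m=1}^n\xi_{mm}\log\frac{\theta_m\big(\Pi(u,p)\rho_u(a_1)\big)}{\theta_m\big(\rho_u(a_1)\big)}.
\]
By \eqref{eq:surface}, $\Pi(u,\beta(u))\rho_u(a_1)=\rho_u(b_1a_1b_1^{-1})$. Therefore
\begin{equation}\label{eq:rel}
M_\xi(u,0)=0,\qquad M_\xi(u,\beta(u))=0.
\end{equation}
Let $\xi_u$ be the matrix which acts by $\xi_{mm}$ on the $\theta_m$-eigenline of $\rho_u(a_1)$. The first variation of a simple eigenvalue gives
\begin{equation}\label{eq:first}
M_\xi(u,p)=\sum_{k\geq2}\tr\Big(\big(\Ad_{\rho_u(a_k)}^{-1}\xi_u-\xi_u\big)\,p_k\Big)+O(|p|^2).
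\end{equation}

Consider the linear form in $p$ given by \eqref{eq:first} at $u=0$. It is $T$-invariant, and by \eqref{eq:rel} it vanishes on the image of $d^1$. So it is zero as soon as it vanishes on $P_0$. It is zero if and only if $\xi$ commutes with $\rho(a_2),\ldots,\rho(a_g)$. Now $\rho(a_1)$ and $\rho(b_1)$ are diagonal and the other $\rho(b_k)$ are trivial, so this happens exactly when $\xi\in\ft$. By a dimension count we obtain an isomorphism
\begin{equation}\label{eq:P0}
\fd/\ft\cong P_0^*.
\end{equation}

Next let $\xi\in\ft$, so that $M_\xi$ has no linear part. For $u\in\bigoplus C_{ij}$ we have $\xi_u=\xi+O(|u|^2)$. By \eqref{eq:first}, the term of $M_\xi$ which is bilinear in $u\in C_{ij}$ and $p\in\g_{ji}^{g-1}$ equals $(\xi_i-\xi_j)\mathcal B(u,p)$, where
\[
\mathcal B(u,p)=\sum_{k\geq2}\tr\big(\Ad_{\rho(a_k)}^{-1}(u(a_k))\,p_k\big).
\]
Let $v\in V_{ij}$ and $w\in C_{ji}$. The second order terms of \eqref{eq:rel} at $u=v+w$ give $\mathcal B(v,d^1w)=0$. Suppose that $\mathcal B(v,\cdot)$ also vanishes on $P_{ji}$. Then it is zero, so $v(a_k)=0$ for all $k$. We also have $v(b_k)=0$ for $k\geq2$. Since $a_1$ and $b_1$ commute in $\Gamma$, we have $(\Ad_{\rho(a_1)}-1)v(b_1)=0$, so $v(b_1)=0$. Hence $v=0$.

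Thus $\dim V_{ij}\leq\dim P_{ji}=\dim V_{ji}$. By symmetry equality holds, and $\mathcal B$ is a perfect pairing of $V_{ij}$ with $P_{ji}$.

\emph{Step 3: elimination of $\kappa_0$.}
Let $\xi$ run through a complement of $\ft$ in $\fd$. By \eqref{eq:P0}, the equations $M_\xi(u(z,v),p_0+p)=0$, with $p_0\in P_0$ and $p\in P$, have a unique small solution $p_0=\pi(z,v,p)$. By \eqref{eq:rel},
\[
\pi(z,v,0)=0,\qquad \kappa_0=\pi(z,v,\kappa).
\]
So the equations $\kappa_0=0$ follow from $\kappa=0$. Since $\pi$ is invariant, it has order at least two in $(v,p)$. For $\xi\in\ft$ put
\[
\bar M_\xi(z,v,p)=M_\xi\big(u(z,v),\,\pi(z,v,p)+p\big).
\]
These functions vanish on the two submanifolds $L_1=\{p=0\}$ and $L_2=\{p=\kappa(z,v)\}$ of $S\times V\times P$. Both are tangent to $S\times V$ at the origin.

\emph{Step 4: the normal form.}
We check the hypotheses of Lemma~\ref{lem:darboux} for $\bar M$ and $Y=V\oplus P$. If $\xi$ annihilates $(v,p)$, then all the matrices in the definition of $\bar M_\xi$ preserve the eigenspaces of $\xi$. On each eigenspace $\Pi$ is a product of commutators, so it has determinant $1$. Hence $\bar M_\xi=0$. Moreover, the Hessian of $\bar M_\xi$ at the origin vanishes on $V\times V$, and on $V_{ij}\times P_{ji}$ it is $(\xi_i-\xi_j)\mathcal B$. It is therefore nondegenerate when the $\xi_i$ are distinct.

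The subspace $V$ is Lagrangian for the resulting form $\omega_0$. Choose an invariant Lagrangian complement and identify it with $V^*$. We obtain coordinates $(z,v',p')\in S\times V\times V^*$ in which $\bar M_\xi=\langle p',\xi v'\rangle$. In these coordinates $L_1$ and $L_2$ are graphs $p'=E_1(z,v')$ and $p'=E_2(z,v')$. Both $E_1$ and $E_2$ satisfy \eqref{eq:horizontal}, so $E=E_2-E_1$ does too. We reparametrize $L_1=S\times V$ by $(z,v')$ and drop the prime. Since $p-\kappa$ and $p'-E_2$ are two equivariant systems of equations for $L_2$, their restrictions to $L_1$ differ by an invertible equivariant matrix. This proves (1) and (2).

The derivative of $\beta$ at $sh$ in weight $ij$ is the differential $d^1$ of the module $e^{(s_i-s_j)h}\otimes\g_{ij}$, composed with an automorphism close to the identity. As in Lemma~\ref{lem:nu}, its determinant on $C_{ij}$ is a unit times $\tau_{\g_{ij}}(e^{s_i-s_j})$. Step~1 replaces this matrix by a Schur complement, and Step~4 multiplies it by invertible matrices. This proves (3).

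\emph{Step 5: irreducibility.}
Suppose that $\rho_u$ is reducible for a sequence of points $u\in C$ tending to $0$. Along a subsequence, invariant subspaces converge to a proper non-zero $\rho$-invariant subspace. The $\rho_i$ are pairwise non-isomorphic, so the limit is $U_I=\bigoplus_{i\in I}U_i$ for some $I$. The invariant subspace of $\rho_u$ is then the graph of a small element $N\in\fn=\bigoplus_{i\notin I,\,j\in I}\g_{ij}$.

Let $u_\fn$ be the $\fn$-part of $u$. The $\fn$-blocks of the matrices $(1-N)\rho_u(f_k)(1+N)\rho(f_k)^{-1}$ are holomorphic functions of $(N,u)$. They vanish when $N=0$ and $u_\fn=0$, and their linear part is $u_\fn+d^0N$, which is injective in $(N,u_\fn)$. Along our sequence they are zero, so $u_\fn=0$. The embedding $u(z,v)$ has an equivariant left inverse. Hence $v_{ij}=0$ for $i\notin I$, $j\in I$, and $v$ is not strongly connected. This proves (4).
\end{proof}

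From now on we regard $E$ as an invariant $1$-form on $V$ depending on $z$.

\begin{lemma}\label{lem:tree}
Suppose that the pairs $\{i,j\}$ with $V_{ij}\neq0$ are the edges of a tree, and that for each edge $e=\{i,j\}$ the spaces $V_{ij}$ and $V_{ji}$ are lines, with coordinates $x_e$ and $y_e$. Put $w_e=x_ey_e$. Then every equivariant germ satisfying \eqref{eq:horizontal} is of the form
\[
E=\sum_e c_e(z,w)\,(y_e\,dx_e+x_e\,dy_e).
\]
\end{lemma}

\begin{proof}
The linear forms $\xi_i-\xi_j$ attached to the edges are independent. So equivariance gives $E=\sum(c_ey_e\,dx_e+c'_ex_e\,dy_e)$, where $c_e,c_e'$ are functions of $(z,w)$. Then \eqref{eq:horizontal} gives $c_e=c'_e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slope}}\label{sec:slope}

Under the hypotheses of the theorem, $H^0(X;\g_{ij})=0$ for $i\neq j$. By Lemma~\ref{lem:nu}(1), the edges of $\G_\rho$ are the pairs with $V_{ij}\neq0$. If $\G_\rho$ is disconnected, Lemma~\ref{lem:nec}(1) shows that $\rho$ is not a limit of irreducible representations.

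Suppose now that $\G_\rho$ is connected. We restrict the parameter $z$ to $\fs=\{s\in\ft\mid s_r=0\}$, which has dimension $r-1$. By Proposition~\ref{prop:model}, it suffices to find zeros $(s,v)$ of $E$, arbitrarily close to the origin, with $v$ strongly connected. We first find such zeros for a perturbation $E^\varepsilon$ of $E$. They might collapse onto reducible representations as $\varepsilon\to0$. The following lemma will prevent this.

\subsection{A residue lemma}

The integral in the proof is a Grothendieck residue, written with cut-off functions.

\begin{lemma}\label{lem:residue}
Let $Z$ be an irreducible reduced Stein space of dimension $d$. Let $\phi_1,\ldots,\phi_d$ be finite sums of squared moduli of holomorphic functions on $Z$, and let $\eta>0$. Suppose that:
\begin{enumerate}
\item the set $\{\phi_1\leq\eta,\ldots,\phi_d\leq\eta\}$ is compact;
\item near some smooth point $o$ there are coordinates $w_1,\ldots,w_d$, centred at $o$, such that $\phi_k\geq|w_k|^2$ and $\phi_k=0$ on $\{w_k=0\}$.
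\end{enumerate}
Then there is a point of $Z$ at which $\eta/2\leq\phi_k\leq\eta$ for all $k$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of the analytic set $\Sigma=\{\phi_1\cdots\phi_d=0\}$. Let $\varpi\colon\tilde Z\to Z$ be a resolution of singularities which is an isomorphism over the smooth locus. The sheaf $\mathcal Hom(\mathcal I,\varpi_*\Omega^d_{\tilde Z})$ is coherent. By Cartan's Theorem~A, it has a global section which generates it at $o$. This section is a holomorphic $d$-form $\omega$ on $\tilde Z\setminus\varpi^{-1}\Sigma$, and near $o$
\[
\omega=G(w)\,\frac{dw_1\wedge\cdots\wedge dw_d}{w_1\cdots w_d},\qquad G(0)\neq0.
\]

The common zero set of the $\phi_k$ is a compact analytic subset of a Stein space, so it is finite. Choose a holomorphic function $f$ on $Z$ with $f(o)=1$ which vanishes at the other points of this set. Let $\chi_1,\ldots,\chi_d$ be smooth functions on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[\eta,\infty)$. For an integer $N\geq0$ put
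\[
I_N=\int_{\tilde Z}f^N\omega\wedge d(\chi_1\circ\phi_1)\wedge\cdots\wedge d(\chi_d\circ\phi_d).
\]
The integrand has compact support disjoint from $\varpi^{-1}\Sigma$.

The number $I_N$ does not depend on the $\chi_k$. Indeed, $f^N\omega$ is closed. So replacing $\chi_1$ by $\chi_1'$ changes the integrand, up to sign, by the differential of
\[
\big((\chi_1-\chi_1')\circ\phi_1\big)\,f^N\omega\wedge d(\chi_2\circ\phi_2)\wedge\cdots\wedge d(\chi_d\circ\phi_d).
\]
This form also has compact support disjoint from $\varpi^{-1}\Sigma$, and Stokes' theorem applies. The same holds for the other indices.

Take the supports of the $\chi_k$ very small. The integral then splits into a part over a polydisc around $o$ and a part over a set on which $|f|\leq1/2$. The second part tends to $0$ as $N\to\infty$. In the first part, the same use of Stokes' theorem replaces each $\chi_k\circ\phi_k$ by $\chi_k(|w_k|^2)$. Cauchy's formula then gives the value $\pm(2\pi i)^dG(0)$, for every $N$. Hence $I_N\neq0$ for large $N$.

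Finally take the $\chi_k$ equal to $1$ on $[0,\eta/2]$. Since $I_N\neq0$, the integrand is non-zero at some point, and this point is as required.
\end{proof}

\subsection{The quotient by the torus}

Fix a basis of each $V_{ij}$, and let $q\colon V\to W$ be the affine quotient by $T$. The invariant monomials are products of monomials attached to closed directed walks on $1,\ldots,r$, and those attached to simple cycles embed $W$ in an affine space. We recall two standard facts. An invariant holomorphic germ on $\fs\times V$ is a holomorphic function of $(s,q(v))$ \cite{Luna}. Every point of $W$ close to $0$ is the image of a vector close to $0$ \cite{KN}, and we always choose such a vector.

Number the vertices of $\G_\rho$ so that each $k\geq2$ is adjacent to a smaller vertex. Choose one such edge $e_k$ for each $k\geq2$. These edges form a spanning tree with root $1$, in which the descendants of $k$ are larger than $k$.

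For $k=2,\ldots,r$, let $\phi_k$ be the sum of the squared moduli of the monomials attached to closed walks of length at most $2r$ which visit both $k$ and a smaller vertex. This is a function on $W$. It is positive at $q(v)$ exactly when the strong component of $k$ contains a smaller vertex. Consequently
\begin{equation}\label{eq:sc}
v\text{ is strongly connected}\iff\phi_k(q(v))>0\text{ for }k=2,\ldots,r.
\end{equation}
Every simple cycle contributes to the $\phi_k$ indexed by its largest vertex. So the sets $\{\phi_2\leq\eta,\ldots,\phi_r\leq\eta\}$ are compact, and they shrink to $0$ as $\eta\to0$.

\subsection{The perturbation}

Let $v_{ij}^1,v_{ij}^2,\ldots$ be the coordinates on $V_{ij}$. For $e_k=\{i,k\}$ write $x_k=v^1_{ik}$, $y_k=v^1_{ki}$ and $w_k=x_ky_k$. Let $\Phi(s,v)$ be obtained from $\sum_{i<j}\sum_m v_{ij}^mv_{ji}^m$ by multiplying each term $x_ky_k$ by $s_i-s_k$. Put
\[
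E^\varepsilon=E+\varepsilon\,d_v\Phi .
\]
Since $\Phi$ is invariant, $E^\varepsilon$ is equivariant and satisfies \eqref{eq:horizontal}.

\begin{lemma}\label{lem:shell}
For every small $\delta>0$ there is a neighbourhood $\Omega$ of $0$ in $W$ with the following property. For all small $\varepsilon$, the form $E^\varepsilon$ has no strongly connected zero with $\delta/2\leq|s|\leq\delta$ and $q(v)\in\Omega$.
\end{lemma}

\begin{proof}
The $\nu_{ij}$ are finite. By Proposition~\ref{prop:model}(3), for small $\delta$ the matrix $A_{ij}(s)$ is invertible whenever $|s|\leq\delta$ and $s_i\neq s_j$. Fix $s^*$ with $\delta/2\leq|s^*|\leq\delta$, and consider the proper subset $I=\{i\mid s^*_i=0\}$, which contains $r$. Let $v'$ be the part of $v$ in the spaces $V_{ij}$ with exactly one index in $I$. By equivariance, the corresponding part of $E^\varepsilon$ vanishes when $v'=0$. It is therefore of the form $L(s,v,\varepsilon)v'$, and $L(s^*,0,0)$ is invertible. So all zeros near $(s^*,0,0)$ have $v'=0$ and are not strongly connected. The lemma follows by compactness.
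\end{proof}

\begin{lemma}\label{lem:anchor}
For all but finitely many $\varepsilon$, there is a germ of a submanifold of $\fs\times W$ at the origin, with coordinates $w_2,\ldots,w_r$, such that:
\begin{enumerate}
\item near the origin, the images of the strongly connected zeros of $E^\varepsilon$ are exactly its points with $w_2\cdots w_r\neq0$;
\item on it, $\phi_k\geq|w_k|^2$, and $\phi_k=0$ when $w_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v^0+v^1$, where $v^0$ collects the coordinates $x_k,y_k$ and $v^1$ collects the others. Since $A_{ij}(0)=0$, the linear part of $E^\varepsilon$ at $s=0$ is $\varepsilon\,d_v\Phi(0,\cdot)$. For $\varepsilon\neq0$, the vanishing of the $dv^1$-components of $E^\varepsilon$ is therefore equivalent near the origin to $v^1=\psi(s,v^0)$, with $\psi$ equivariant.

After this substitution, the $dv^0$-components form an equivariant germ which again satisfies \eqref{eq:horizontal}. By Lemma~\ref{lem:tree}, the remaining equations are
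\[
c_k(s,w)\,x_k=c_k(s,w)\,y_k=0,\qquad k=2,\ldots,r.
\]
For $e_k=\{i,k\}$, the function $c_k(s,0)$ is a Schur complement of the matrix
\[
A_{ik}(s)+\varepsilon\operatorname{diag}(s_i-s_k,1,\ldots,1).
\]
Hence $c_k(s,0)=A_{ik}(s)_{11}+\varepsilon(s_i-s_k)+O(|s|^2)$. The forms $s_i-s_k$ are a basis of $\fs^*$. So for all but finitely many $\varepsilon$, the equations $c_2=\cdots=c_r=0$ are equivalent to $s=s(w)$, with $s(w)$ holomorphic and $s(0)=0$.

The point $\big(s(w),q(v^0+\psi(s(w),v^0))\big)$ is an invariant function of $v^0$, so it is a holomorphic function of $w$. This map is an embedding, since the $w_k$ are among the coordinates of $W$. Its image is our submanifold.

If all $w_k\neq0$, then $v$ is strongly connected. Consider the one-parameter subgroup which scales the summands indexed by $k$ and its descendants. If $w_k=0$, then $v^0$ has only non-negative weights for this subgroup or for its inverse, and so does $v=v^0+\psi$. The strong component of $k$ then consists of $k$ and some of its descendants, so $\phi_k=0$. Thus a strongly connected zero has all $w_k\neq0$, and hence all $c_k=0$. Finally, $|w_k|^2$ is one of the terms of $\phi_k$.
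\end{proof}

\subsection{End of the proof}

Fix a small $\delta$, and take $\Omega$ as in Lemma~\ref{lem:shell}, equal to the intersection of $W$ with a small open ball. Fix $\eta>0$ such that $\{\phi_2\leq\eta,\ldots,\phi_r\leq\eta\}\subset\Omega$. These choices do not depend on $\varepsilon$. Let $\varepsilon$ be small and as in Lemma~\ref{lem:anchor}.

The products of a component of $E^\varepsilon$ with a monomial of the opposite weight are invariant. They define an analytic subset $\mathcal Z$ of the Stein space $\{|s|<\delta\}\times\Omega$. If $v$ is strongly connected, then for each weight $t_i/t_j$ some monomial of that weight is non-zero at $v$. By \eqref{eq:sc}, the part of $\mathcal Z$ where all $\phi_k$ are positive is therefore the image of the strongly connected zeros of $E^\varepsilon$.

The closure of this part is a union of irreducible components of $\mathcal Z$. Near the origin it is the submanifold of Lemma~\ref{lem:anchor}. Let $Z$ be its irreducible component through the origin. It is a Stein space of dimension $r-1$, and by Lemma~\ref{lem:shell} it lies in $\{|s|\leq\delta/2\}$. So both hypotheses of Lemma~\ref{lem:residue} hold. We obtain a zero $(s_\varepsilon,v_\varepsilon)$ of $E^\varepsilon$ with
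\[
|s_\varepsilon|\leq\delta/2,\qquad \eta/2\leq\phi_k(q(v_\varepsilon))\leq\eta\quad\text{for }k=2,\ldots,r.
\]
As $\varepsilon\to0$, a subsequence converges to a zero $(s,v)$ of $E$ which satisfies the same inequalities. By \eqref{eq:sc}, $v$ is strongly connected. Since $\delta$ and $\eta$ can be taken arbitrarily small, Theorem~\ref{thm:slope} is proved.\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:diag}}\label{sec:main}

Theorem~\ref{thm:slope} cannot be applied directly when eigenvalues are repeated. Our strategy is to group the summands into blocks and to deform each block into an irreducible representation. The longitude then separates the eigenvalues which the meridian does not separate (Subsection~\ref{sec:gluing}). The blocks are constructed from a maximum matching (Subsection~\ref{sec:blocks}), and we check that they remain linked in Subsection~\ref{sec:linked}.

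\subsection{The conditions are necessary}

Let $\rho$ be as in Theorem~\ref{thm:main}, and suppose that it is a limit of irreducible representations. Condition (2) is Lemma~\ref{lem:nec}(2). If $\rho=(\theta\oplus\theta')^{\oplus k}$ with $k\geq2$, then $\nu(\End\rho)\leq 2k^2-2k^2=0<2k-2$. This contradicts Lemma~\ref{lem:nec}(3), so (3) holds.

Suppose that $\G_\rho$ is disconnected. Isomorphic summands have the same neighbours among the other vertices. So if two of them lie in different components, all copies of that summand are isolated vertices. This leaves two cases. In the first, $\rho=\rho'\oplus\rho''$, where $\rho'$ and $\rho''$ have no common summand and are joined by no edge. Lemma~\ref{lem:nu}(1) then gives $H^1(X;\Hom(\rho',\rho''))=0$, contrary to Lemma~\ref{lem:nec}(1). In the second, $\rho=\rho_1^{\oplus r}$ with $\nu_{11}=n_1-2\leq0$. Then $\nu(\End\rho)=r^2(n_1-2)<rn_1-2$, contrary to Lemma~\ref{lem:nec}(3). Thus (1) holds.

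\subsection{Deforming a sum of blocks}\label{sec:gluing}

\begin{prop}\label{prop:blocks}
Let $\sigma=\sigma_1\oplus\cdots\oplus\sigma_m$. Suppose that:
\begin{enumerate}
\item each $\sigma_i$ is a limit of irreducible representations, and $\nu(\End\sigma_i)=\dim\sigma_i-2$;
\item the one-dimensional $\sigma_i$ are pairwise different;
\item the orders $\nu(\Hom(\sigma_j,\sigma_i))$ are finite, and the pairs $i\neq j$ for which they are positive form a connected graph on $1,\ldots,m$.
\end{enumerate}
Then $\sigma$ is a limit of irreducible representations.
\end{prop}

\begin{proof}
We may assume that $m\geq2$. If $\dim\sigma_i=1$, put $\sigma_i'=\sigma_i$; this representation is trivial on $l$. For the other $i$, Lemma~\ref{lem:nec}(3) gives nondegenerate irreducible representations $\sigma'_i$ arbitrarily close to $\sigma_i$. We apply Lemma~\ref{lem:long} to them one after another. In this way we arrange that the quotient of two of the eigenvalues of $\bigoplus\sigma_i'(l)$ is never a root of unity, unless both come from one-dimensional summands.

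Choose a spanning tree of the graph in (3). By Lemma~\ref{lem:nu}(2), for each of its edges $\{i,j\}$ there is $t_{ij}$ close to $1$ with $\nu(t_{ij}^h\otimes\Hom(\sigma'_j,\sigma'_i))>0$. Since we have a tree, there are $t_i$ close to $1$ with $t_i/t_j=t_{ij}$ on all its edges. Put
\[
\sigma'=\bigoplus_{i=1}^m t_i^h\otimes\sigma_i'.
\]
Its summands are irreducible and infinitesimally regular. The orders attached to pairs of summands are finite, and $\G_{\sigma'}$ is connected.

The twists do not change the image of $l$. On the one-dimensional summands, $\mu$ still has different eigenvalues, by (2). Hence $\sigma'(\mu l^k)$ has pairwise different eigenvalues for all but finitely many $k$. By Theorem~\ref{thm:slope}, $\sigma'$ is a limit of irreducible representations. As $\sigma'$ can be taken arbitrarily close to $\sigma$, so is $\sigma$.
\end{proof}

\subsection{Construction of the blocks}\label{sec:blocks}

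Now let $\rho$ satisfy the hypotheses of Theorem~\ref{thm:main} and conditions (1)--(3). We call two different vertices \emph{twins} if they carry the same one-dimensional representation. Twins are not adjacent, and they have the same neighbours. For $i\neq j$ we have $\nu_{ij}=-1$ if $i$ and $j$ are twins, and $\nu_{ij}\geq0$ otherwise.

Let $\G'$ be the subgraph of $\G_\rho$ formed by the edges with at least one endpoint which has a twin. By hypothesis $\nu_{ij}=1$ on these edges. For sets of vertices $B,B'$ we write
\[
\rho_B=\bigoplus_{i\in B}\rho_i,\qquad \nu(B,B')=\sum_{i\in B,\ j\in B'}\nu_{ij}.
\]

\begin{lemma}\label{lem:stars}
The vertices can be partitioned into blocks with the following properties.
\begin{enumerate}
\item No block contains two twins, and the subgraph of $\G_\rho$ induced on a block is a tree with all its edges in $\G'$.
\item The vertices of two different one-element blocks are neither twins nor adjacent in $\G'$.
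\end{enumerate}
\end{lemma}

\begin{proof}
Choose a matching of $\G'$ with as many edges as possible. No two unmatched vertices are adjacent in $\G'$. Moreover, there is no path $a,b,b',a'$ in $\G'$ in which $\{b,b'\}$ belongs to the matching and $a\neq a'$ are unmatched. Otherwise we could replace $\{b,b'\}$ by two edges.

Let $\mathcal C$ be a class of twins with $k\geq2$ unmatched vertices, and let $\mathcal N$ be its set of neighbours. Condition (2) of the theorem says that $|\mathcal N|\geq|\mathcal C|$. All vertices of $\mathcal N$ are matched, and exactly $|\mathcal C|-k$ of them are matched into $\mathcal C$. So at least $k$ vertices $b\in\mathcal N$ have a partner $b'\notin\mathcal C$. Such a partner is not in $\mathcal N$, since there would be a path of the forbidden kind. In particular these vertices $b$ lie on different edges of the matching. We attach the $k$ unmatched vertices of $\mathcal C$ to $k$ different such vertices $b$. We do this for every class with at least two unmatched vertices.

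Each edge of the matching, together with the vertices attached to its ends, is a block. Each remaining vertex is a block by itself. Property (2) is clear. By the absence of forbidden paths, all the vertices attached to an edge $\{b,b'\}$ are attached to the same end $b$. They belong to different classes and are pairwise non-adjacent. None of them is a neighbour or a twin of $b'$. So the block induces a star with centre $b$, and (1) holds.
\end{proof}

For a block $B$, property (1) gives
\[
\nu(\End\rho_B)=\sum_{i\in B}(n_i-2)+2(|B|-1)=\dim\rho_B-2.
\]
Proposition~\ref{prop:blocks}, applied to the summands of $\rho_B$, shows that $\rho_B$ is a limit of irreducible representations. By property (2), the one-dimensional $\rho_B$ are pairwise different. To apply Proposition~\ref{prop:blocks} to $\rho=\bigoplus_B\rho_B$, and so to finish the proof of Theorem~\ref{thm:main}, it remains to prove the next lemma.

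\subsection{The graph of blocks}\label{sec:linked}

\begin{lemma}\label{lem:linked}
The pairs of different blocks with $\nu(B,B')>0$ form a connected graph on the set of blocks.
\end{lemma}

\begin{proof}
Say that two different blocks \emph{touch} if an edge of $\G_\rho$ joins them. Since $\G_\rho$ is connected, it is enough to show that touching blocks $B,B'$ with $\nu(B,B')\leq0$ are connected through a third block. Note that some vertex of $B$ must then have a twin in $B'$.

\emph{Case 1: both blocks have at least two elements.}
We first show that
\begin{equation}\label{eq:exc}
\rho_B\cong\rho_{B'}\cong\theta\oplus\theta'\quad\text{with $\theta,\theta'$ one-dimensional.}
\end{equation}
A vertex $a\in B$ has at most one twin in $B'$, and such a twin has a neighbour in $B'$. So $\nu(\{a\},B')\geq0$, and all these numbers must vanish. Thus a vertex of $B$ with a neighbour in $B'$ has a twin in $B'$, and has exactly one neighbour there. If $a\in B$ has a twin in $B'$, then every neighbour of $a$ in $B$ has a neighbour in $B'$. Since $B$ is connected, every vertex of $B$ has a twin in $B'$, and this twin has exactly one neighbour in $B'$. By symmetry, both blocks are single edges, and \eqref{eq:exc} follows.

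If all summands of $\rho$ were isomorphic to $\theta$ or $\theta'$, condition (2) of the theorem would make the two multiplicities equal, contrary to condition (3). By connectedness there is therefore a vertex $c$ adjacent to $B$, and hence to $B'$, with $\rho_c\not\cong\theta,\theta'$. Let $B''$ be its block. If $B''=\{c\}$, then $c$ has no twin in $B$. If $|B''|\geq2$, then \eqref{eq:exc} fails for the pair $B,B''$. In both cases $\nu(B',B'')=\nu(B,B'')>0$.

\emph{Case 2: one of the blocks, say $B=\{a\}$, has one element.}
Then $a$ has a twin in $B'$, and $|B'|\geq2$ by Lemma~\ref{lem:stars}(2). By condition (2) of the theorem, the sum of $\nu(B,B'')$ over all blocks $B''$ is non-negative, while $\nu(B,B)=-1$. So $\nu(B,B'')>0$ for some block $B''$ different from $B$ and $B'$. This block contains a neighbour of $a$. Hence it touches $B'$, and $|B''|\geq2$ by Lemma~\ref{lem:stars}(2). As $\nu(B,B')\neq\nu(B,B'')$, the representations $\rho_{B'}$ and $\rho_{B''}$ are not isomorphic. So \eqref{eq:exc} fails for the pair $B',B''$, and $\nu(B',B'')>0$.
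\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Take $\rho_i=\lambda_i^h$. By \eqref{eq:abel}, the hypotheses of Theorem~\ref{thm:main} hold and $\G_{\rho_D}=\G_D$. For a repeated eigenvalue $\lambda_i$, the sum $\sum_j\nu_{ij}$ is the number of neighbours of $i$ minus the multiplicity of $\lambda_i$. For the other eigenvalues, both versions of condition (2) follow from (1).

Assume now (1) and (2). Then $D$ has at least two different eigenvalues, and if it has exactly two, their multiplicities are equal. So the two versions of (3) agree.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Knots with quadratic Alexander polynomial}

Suppose that $\Delta_K$ has degree two and that its roots $\alpha^{\pm1}$ are not roots of unity, as for the figure-eight knot. If $\G_D$ is connected, the eigenvalues of $D$ are $c,c\alpha,\ldots,c\alpha^{m-1}$, with multiplicities $d_1,\ldots,d_m\geq1$. Put $d_0=d_{m+1}=0$. For $n\geq3$, the representation $\rho_D$ is a limit of irreducible representations if and only if
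\[
m\geq3\qquad\text{and}\qquad d_i\leq d_{i-1}+d_{i+1}\ \text{ for }1\leq i\leq m.
\]
For $n=4$ the solutions are $(1,1,1,1)$ and $(1,2,1)$. For $n=5$ they are $(1,1,1,1,1)$, $(1,2,1,1)$, $(1,1,2,1)$, $(2,2,1)$ and $(1,2,2)$. In each case only the first is covered by \cite{BH}. The vector $(k,k)$ never occurs for $k\geq2$, whereas $(k,k,k)$ occurs for all $k$.

\subsection{Torus knots}

The roots of the Alexander polynomial of the $(p,q)$ torus knot are simple. They are the $pq$-th roots of unity which are neither $p$-th nor $q$-th roots of unity. If $\G_D$ is connected, the eigenvalues of $D$ can be indexed, up to a common factor, by pairs $(i,j)\in\Z/p\times\Z/q$. Two pairs are adjacent when they differ in both entries. If $d_{ij}$ denotes the multiplicities, condition (2) of Theorem~\ref{thm:diag} becomes
\[
\sum_{j'}d_{ij'}+\sum_{i'}d_{i'j}\leq n\qquad\text{for all }i,j.
\]
These inequalities were obtained by Adriaenssens and Le Bruyn \cite{AL} from the quotient $\Z/p*\Z/q$ of the knot group. Theorem~\ref{thm:diag} shows that the same rule holds for knots whose groups have no such description.

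\subsection{Hyperbolic knots}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
B\'enard, Dubois, Heusener and Porti \cite{BDHP} proved that $\tau_{\varrho_m}$ for even $m$, and $\tau_{\varrho_m}/(t-1)$ for odd $m\geq3$, are Laurent polynomials without zeros on the unit circle. So $\nu(\varrho_m)=0$ for even $m$ and $\nu(\varrho_m)=1$ for odd $m\geq3$, while $\nu(\varrho_1)=-1$. The Clebsch--Gordan formula gives
\[
\nu\big(\Hom(\varrho_a,\varrho_b)\big)=
\begin{cases}
0&\text{if }a\not\equiv b\pmod 2,\\
\min(a,b)&\text{if }a\equiv b\pmod 2\text{ and }a\neq b,\\
a-2&\text{if }a=b.
\end{cases}
\]
Hence every $\varrho_m$ is nondegenerate, and Theorem~\ref{thm:main} applies to every sum. The graph is connected exactly when all $n_i$ have the same parity and some $n_i$ is at least $3$. In that case condition (3) of the theorem holds, and condition (2) says that at most half of the $n_i$ are equal to $1$. This proves (1). For (2), apply Theorem~\ref{thm:main} with $r=2$ and $\nu_{12}=\operatorname{ord}_{\lambda^3}\tau_{\varrho_2}$.
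\end{proof}

\subsection{The number of components}

Let $D$ be as in \cite[Theorem~1.1]{BH}, so that $D$ is regular and $\G_D$ is a path whose edges are simple roots. It is conjectured in \cite[\S5.1]{BH} that at most $\binom{n-1}{k}$ components of dimension $n^2-1+k$ of the $\SL(n,\C)$-representation variety pass through $\rho_D$.

Apply Proposition~\ref{prop:model} with $a_1=\mu$, and then Lemma~\ref{lem:tree}. For the edge $e=\{i,i+1\}$, the function $c_e(s,0)$ is a unit times $s_i-s_{i+1}$. So we may use the $c_e$ and $\sum s_i$ as coordinates in place of $s$. The germ of $\Hom(\Gamma,\GL(n,\C))$ at $\rho_D$ is therefore
\[
\C^{n^2-n+1}\times\{c_ex_e=c_ey_e=0\text{ for all }e\}.
\]
It has exactly $\binom{n-1}{k}$ branches of dimension $n^2+k$. Removing the line of twists gives $\binom{n-1}{k}$ branches of dimension $n^2-1+k$ for $\SL(n,\C)$. The germ of an algebraic component is a union of branches of its own dimension, so the conjecture follows.

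\subsection{Multiple roots at repeated eigenvalues}\label{sec:open}

The hypothesis of Theorem~\ref{thm:diag} cannot simply be omitted. For the knot $8_{20}$ and a double root $\alpha$ of $\Delta_K$, a scalar multiple of $D(\alpha,1,1)$ gives a limit of irreducible representations \cite{BHJ}, although condition (2) fails. For an arbitrary knot and an arbitrary $D$, Lemma~\ref{lem:nec} still gives necessary conditions: $\G_D$ is connected, and (2) holds when the neighbours are counted with the multiplicities of the roots. We have not determined when these conditions are sufficient.

\end{document}
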